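\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Hr}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\Ol}{\mathcal O}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\id}{{\sf id}}
\newcommand{\itr}[1]{\varphi^{\circ #1}}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Linear models in the ball]{Linear models for self-maps of the ball without boundary regularity}
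\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\v$ be a holomorphic self-map of the unit ball $\B^N$ which is hyperbolic, or parabolic of positive step. We prove that if the Jacobian determinant of $\v$ stays away from zero along each orbit, then $\v$ has a linear model of full dimension: there is a holomorphic map $\sigma:\B^N\to\C^N$ which intertwines $\v$ with a translation and identifies two points only when their orbits merge. No regularity at the Denjoy-Wolff point and no non-resonance condition are assumed. In particular, a univalent hyperbolic map of this kind, with multiplier $c$, is conjugate to the dilation $z\mapsto z/c$ of a domain in $\C^N$. For univalent maps the condition on the Jacobian is superfluous in dimension two, but an explicit example shows that it cannot be omitted in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The one-dimensional case}

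The iterates $\itr{n}$ of a fixed-point-free holomorphic self-map $\v$ of the unit disc $\D$ converge to a boundary point, at which $\v$ has an angular derivative $c\in(0,1]$. For $c<1$, Valiron \cite{Va} rescaled the iterates and obtained in the limit a map $\Theta$ into the right half-plane $\Hr$ such that $\Theta\circ\v=\Theta/c$. Pommerenke \cite{Po} extended the method to the maps with $c=1$ whose orbits advance with positive hyperbolic step. After taking a logarithm in the first case, both theorems produce a solution of
\[
\sigma\circ\v=\sigma+1.
\]

These results have two features which account for their use, for instance in the theory of composition operators \cite{BS}. They assume nothing about the boundary behavior of $\v$. Moreover, $\sigma$ loses no dynamical information: it takes the same value at two points only if some iterate of $\v$ does (see Cowen \cite{Co}). A univalent $\v$ is therefore just a translation, restricted to a suitable plane domain.

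\subsection{Linear models in higher dimensions}

Let $\v$ be a holomorphic self-map of the unit ball $\B^N\subset\C^N$ with no fixed points. The iterates again converge to a point $\tau\in\de\B^N$, the {\sl Denjoy-Wolff point}. The {\sl multiplier}
\[
c:=\liminf_{z\to\tau}\frac{1-\|\v(z)\|}{1-\|z\|}
\]
lies in $(0,1]$, and $\v$ is {\sl hyperbolic} or {\sl parabolic} according as $c<1$ or $c=1$ (see \cite{Ab}). Let $k$ denote the Kobayashi distance. We say that $\v$ has {\sl positive step} if
\[
\lim_{n\to\infty}k(\itr{n}(z),\itr{(n+1)}(z))>0\qquad\text{for every }z\in\B^N.
\]
By Julia's lemma, all hyperbolic maps have positive step.

Write $z\sim z'$ if $\itr{n}(z)=\itr{n}(z')$ for some $n$, and let $e:=(1,0,\dots,0)$. By a {\sl linear model} for $\v$ we mean a holomorphic map $\sigma:\B^N\to\C^N$ such that
\begin{equation}\label{model}
\sigma\circ\v=\sigma+e,\qquad\text{and}\qquad \sigma(z)=\sigma(z')\iff z\sim z'.
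\end{equation}

\begin{problem}\label{prob}
Construct a linear model for $\v$ without assuming regularity at $\tau$.
\end{problem}

Earlier work keeps one or the other of the two features described above. Bracci and Gentili \cite{BG} found $\C^N$-valued solutions of $\sigma\circ\v=d\v_\tau\,\sigma$, and Bayart \cite{Ba} built linear fractional models for hyperbolic and parabolic maps. Both papers require smoothness at $\tau$. Since $d\v$ need not even have a limit there, Bracci, Gentili and Poggi-Corradini \cite{BGP} turned to the scalar equation $\Theta\circ\v=\Theta/c$, and solved it under two weaker hypotheses (see also \cite{Ju}). These hypotheses were removed by Arosio and Bracci \cite{AB} for univalent maps and by Arosio \cite{Ar1} in general. Their {\sl canonical semi-model} intertwines $\v$ with an automorphism of a ball $\B^d$. It discards every direction in which the iterates collapse the Kobayashi distance, and $d$ may equal $1$ however large $N$ is. For univalent $\v$, a model of dimension $N$ is also constructed in \cite{AB}, but its base is an abstract manifold and the automorphism acting on it is not identified (see the survey \cite{Ar2}).

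We solve Problem \ref{prob} under the boundary counterpart of the assumption $\det d\v_0\neq0$ which is made at an interior fixed point. We call $\v$ {\sl nondegenerate} if
\begin{equation}\label{nondeg}
\liminf_{n\to\infty}\bigl|\det d\v_{\itr{n}(z)}\bigr|>0\qquad\text{for every }z\in\B^N.
\end{equation}

\begin{maintheorem}
Let $\v:\B^N\to\B^N$ be hyperbolic, or parabolic of positive step. Assume that either
\begin{enumerate}
\item $\v$ is nondegenerate, or
\item $\v$ is univalent and $N\le2$.
\end{enumerate}
Then $\v$ has a linear model $\sigma$. The set $\Omega:=\bigcup_{n\ge0}(\sigma(\B^N)-ne)$ is a domain in $\C^N$, and for each compact $K\subset\B^N$ the map $\sigma$ is injective on $\itr{n}(K)$ for all large $n$.

If $\v$ is univalent, then so is $\sigma$, and both $\Omega$ and the orbit space $\Omega/\Z e$ are Stein.
\end{maintheorem}

For hyperbolic maps the translation can be replaced by a linear map, with a great deal of freedom.

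\begin{corollary}\label{schroder}
Let $\v$ be a hyperbolic map as in the Main Theorem, and let $A$ be any invertible $N\times N$ matrix having $c$ or $1/c$ as an eigenvalue. Then there is a holomorphic map $\Sigma:\B^N\to\C^N$ such that
\[
\Sigma\circ\v=A\Sigma,\qquad\text{and}\qquad\Sigma(z)=\Sigma(z')\iff z\sim z'.
\]
\end{corollary}

The choice $A=c^{-1}I$ gives $N$ independent solutions of Valiron's equation. Suppose next that $\v$ is hyperbolic and that $d\v$ has an invertible K-limit $d\v_\tau$ at $\tau$, that is, a limit within every Koranyi region. Orbits stay in such regions \cite{BP}, so $\v$ is nondegenerate. Also, $c$ is an eigenvalue of $d\v_\tau$ by \cite[Thm.~8.5.6]{Ru}. Thus the equation of \cite{BG} always has a solution of full rank in this case. At an interior fixed point, by contrast, resonances among the eigenvalues can rule out such solutions \cite{CM}.

The canonical semi-model provides $d$ components of $\sigma$, and the task is to find $N-d$ further functions invariant under $\v$. Rescaled about the $n$-th point of an orbit, $\v$ becomes a skew product over the semi-model. These skew products need not converge, but they form a relatively compact family, and we trivialize them with uniform bounds. This gives exactly invariant maps on larger and larger compact sets, which however collapse to zero. In Valiron's method one would now divide by a constant. We renormalize instead by nonlinear automorphisms of $\C^{N-d}$, supplied by Anders\'en-Lempert theory. This last step is an equivariant version of the argument of Arosio, Bracci and Wold \cite{ABW}, which embeds abstract basins in $\C^N$ and extends a theorem of Forn\ae ss and Stens\o nes \cite{FSt}.

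\subsection{An example}

Univalence alone does not suffice in the Main Theorem. Recall that $\B^N$ is biholomorphic to the Siegel domain $\Hr^N:=\{(z,w)\in\C\times\C^{N-1}:\Re z>\|w\|^2\}$. Consider the automorphism
\[
H(v):=\bigl(v_1^2+\tfrac12v_2,\ v_2^2+\tfrac12v_3,\ \tfrac12v_1\bigr)
\]
of $\C^3$, and set
\begin{equation}\label{example}
\phi(z,w):=\bigl(3z,\ \exp(-3z)\,H(\exp(z)w)\bigr).
\end{equation}

\begin{proposition}\label{counter}
The map $\phi$ is a univalent hyperbolic self-map of $\Hr^4$. If $\sigma:\Hr^4\to\C^l$ is holomorphic and $\sigma\circ\phi=A\circ\sigma$ for an invertible affine map $A$, then $\sigma$ depends only on $z$.
\end{proposition}

The Jacobian determinant of $\phi$ is $\frac38\exp(-6z)$, so \eqref{nondeg} fails.

Section \ref{prelim} sets up the rescaling. The Main Theorem and Corollary \ref{schroder} are proved in Section \ref{proof}, and Section \ref{remarks} collects remarks and questions. Proposition \ref{counter} is proved in the Appendix.

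\section{Preliminaries on renormalized iterates}\label{prelim}

Throughout this section and the next, $\v$ has positive step. Limits of holomorphic maps are uniform on compacta, and $\Delta(z,r)$ is the Kobayashi ball of center $z$ and radius $r$.

We often use the inverse function theorem in its quantitative form. Suppose we have bounds for a holomorphic map on a given ball, and for the inverse of its differential at the center. Then Cauchy's estimates give a concentric ball of controlled radius on which the map is injective, and whose image contains a ball of controlled radius about the image of the center.

Our starting point is the following result.

\begin{theorem}[{Arosio \cite[Thms.~3.6 and 4.6]{Ar1}}]\label{arosio}
There exist $0\le d\le N$, a holomorphic map $\ell_0:\B^N\to\B^d$ and an automorphism $\psi$ of $\B^d$ such that $\ell_0\circ\v=\psi\circ\ell_0$, the sets $\psi^{\circ(-n)}(\ell_0(\B^N))$, $n\geq0$, cover $\B^d$, and
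\[
\lim_{n\to\infty}k(\itr{n}(z),\itr{n}(z'))=k(\ell_0(z),\ell_0(z'))\qquad(z,z'\in\B^N).
\]
If $\v$ is hyperbolic, then $\psi$ is hyperbolic with the same multiplier.
\end{theorem}

We may assume $\ell_0(0)=0$, and we put $m:=N-d$. A fixed point of $\psi$ would have the form $\ell_0(z)$, and the step of $\v$ at $z$ would be zero. Hence $d\ge1$ and $\psi$ has no fixed points.

\begin{lemma}\label{straight}
There are a domain $D\subset\C^d$ with $D+e=D$ and a biholomorphism $\iota_0:D\to\B^d$ such that $\psi(\iota_0(b))=\iota_0(b+e)$. If $\v$ is hyperbolic, then $|\Im b_1|<\pi/(2\log\lambda)$ on $D$, where $\lambda:=1/c$.
\end{lemma}

\begin{proof}
By the classification of the automorphisms of the ball (see \cite{Ab}, \cite{dFI}), $\psi$ is conjugate to one of the following automorphisms of $\Hr^d$:
\[
(\lambda z,\ \exp(\Lambda)w),\qquad(z+it,\ \exp(\Lambda)w),\qquad(z+2w_1+1+it,\ w_1+1,\ \exp(\Lambda)w').
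\]
Here $\Lambda$ is a diagonal matrix, $w=(w_1,w')$, and $t$ is real, with $t\ne0$ in the second case. The first case is the hyperbolic one. In the first two cases use the coordinates $(\zeta,\exp(-\zeta\Lambda)w)$, with $\zeta=\log z/\log\lambda$ and $\zeta=z/(it)$ respectively. In the third case use $(w_1,\ z-w_1^2-itw_1,\ \exp(-w_1\Lambda)w')$.
\end{proof}

Define
\[
\ell:=\iota_0^{-1}\circ\ell_0:\B^N\to D,\qquad\iota:=(\iota_0,0):D\to\B^N,\qquad\nu(x):=(x_{d+1},\dots,x_N).
\]
Then $\ell\circ\v=\ell+e$, and $D=\bigcup_{j\ge0}(\ell(\B^N)-je)$. By Baire's theorem, $\ell(\B^N)$ has interior points.

Let $\pi(b):=(\exp(2\pi ib_1),b_2,\dots,b_d)$ and $B:=\pi(D)\cong D/\Z e$. The domain $B$ is locally pseudoconvex in $\C^*\times\C^{d-1}$, so it is Stein. Its universal cover $D$ is contractible, so it has the homotopy type of a circle. We use two consequences of Grauert's Oka principle (see \cite[Ch.~5]{Fo}).
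\begin{itemize}
\item[(G1)] Every holomorphic vector bundle on $B$ is trivial, because it is topologically trivial. Hence for every holomorphic $M:D\to\GL_m(\C)$ there is a holomorphic $Q:D\to\GL_m(\C)$ with $Q(b+e)=M(b)Q(b)$.
\item[(G2)] A continuous map $B\to\GL_m(\C)$ which is holomorphic near an $\Ol(B)$-convex compact set $L$ is a uniform limit on $L$ of holomorphic maps $B\to\GL_m(\C)$.
\end{itemize}

The next lemma is Valiron's renormalization. The use of unitary maps in its proof is borrowed from \cite{BGP}.

\begin{lemma}\label{renorm}
There are automorphisms $A_n$ of $\B^N$, with $A_n(0)=\itr{n}(0)$, such that for every $j\ge0$
\[
A_n^{-1}\circ\itr{(n-j)}\longrightarrow\iota\circ(\ell-je)\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Take any $A_n$ with $A_n(0)=\itr{n}(0)$ and put $f_n:=A_n^{-1}\circ\itr{n}$. By Theorem \ref{arosio},
\[
\|f_n(z)\|=\tanh k(\itr{n}(0),\itr{n}(z))\longrightarrow\|\iota(\ell(z))\|.
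\]
Two holomorphic maps into $\C^N$ with the same pointwise norm differ by a unitary matrix \cite[Prop.~3, p.~102]{Da}. So every limit of the normal family $\{f_n\}$ has the form $U\circ\iota\circ\ell$ with $U$ unitary. After composing each $A_n$ with a suitable unitary matrix, we get $f_n\to\iota\circ\ell$.

The automorphisms $T_n:=A_{n+1}^{-1}\circ A_n$ form a relatively compact family, since $k(0,T_n(0))\le k(0,\v(0))$. They satisfy $T_n\circ f_n\circ\v=f_{n+1}$. Hence every limit $T$ satisfies $T(\iota(b+e))=\iota(b)$ on $\ell(\B^N)$, and so on all of $D$. The lemma follows from $A_n^{-1}\circ\itr{(n-j)}=T_{n-1}\circ\dots\circ T_{n-j}\circ f_{n-j}$.
\end{proof}

Besides $f_n=A_n^{-1}\circ\itr{n}$, we consider
\[
g_n:=A_n^{-1}\circ\v\circ A_n,\qquad h_n:=A_{n+1}^{-1}\circ\v\circ A_n,\qquad p_n:=\ell\circ A_n-ne.
\]
Directly from the definitions,
\begin{equation}\label{relations}
\begin{gathered}
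g_n\circ f_n=f_n\circ\v,\qquad h_n\circ f_n=f_{n+1},\qquad g_{n+1}\circ h_n=h_n\circ g_n,\\
p_n\circ f_n=\ell,\qquad p_n\circ g_n=p_n+e,\qquad p_{n+1}\circ h_n=p_n.
\end{gathered}
\end{equation}
We have $h_n(0)=0$, $p_n(0)=\ell(0)$ and $k(0,g_n(0))\le k(0,\v(0))$. Thus $\{g_n\}$ and $\{h_n\}$ are relatively compact among the holomorphic self-maps of $\B^N$, and $\{p_n\}$ is relatively compact among the holomorphic maps $\B^N\to D$. By \eqref{relations} and the identity theorem, all their limits $g,h,p$ satisfy
\begin{equation}\label{limits}
g(\iota(b))=\iota(b+e),\qquad h(\iota(b))=\iota(b),\qquad p(\iota(b))=b\qquad(b\in D).
\end{equation}

The maps $(p_n,\nu):\B^N\to D\times\C^m$ serve as coordinates near $\iota(D)$.

\begin{lemma}\label{charts}
Let $P\Subset D$ be open. There are $\rho,\delta,C>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item For each $b\in P$, the map $(p_n,\nu)$ is injective on the Euclidean ball of center $\iota(b)$ and radius $\rho$. On this ball its differential and the inverse of its differential are bounded by $C$.
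\item There is a holomorphic map $\Psi_n:P\times\delta\B^m\to\B^N$ with $(p_n,\nu)\circ\Psi_n=\id$ and
\[
\|\Psi_n(b,v)-\iota(b)\|\le\epsilon_n+C\|v\|<\rho,
\]
where $\epsilon_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a limit of $\{p_n\}$. The kernel of $\nu$ is the tangent space of $\iota(D)$, and $p\circ\iota=\id$. So $(p,\nu)$ maps $\iota(b)$ to $(b,0)$ and has invertible differential there. By compactness, $(p_n,\nu)(\iota(b))\to(b,0)$ uniformly on $P$, and the inverse differentials at the points $\iota(b)$, $b\in P$, are uniformly bounded for large $n$. The inverse function theorem gives (1). It also gives, for small $v$, a unique point $\Psi_n(b,v)$ near $\iota(b)$ with coordinates $(b,v)$. This point obeys the estimate in (2), and by uniqueness it depends holomorphically on $(b,v)$.
\end{proof}

By uniqueness, the maps $\Psi_n$ attached to different sets $P$ agree for small $v$ and large $n$. Put
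\[
v_n:=\nu\circ f_n:\B^N\to\C^m.
\]
Then $v_n\to0$, and on any compact set we have, for large $n$,
\begin{equation}\label{fn}
f_n=\Psi_n(\ell,v_n).
\end{equation}

Consider now the following property, which is trivially true for univalent maps.
\begin{itemize}
\item[(I)] For every compact $K\subset\B^N$ there is $r>0$ such that, for all large $n$ and all $z\in K$, every iterate of $\v$ is injective on $\Delta(\itr{n}(z),r)$.
\end{itemize}

\begin{lemma}\label{invertible}
If $\v$ is nondegenerate, then every limit of $\{g_n\}$ or $\{h_n\}$ has invertible differential at each point of $\iota(D)$, and {\rm(I)} holds.
\end{lemma}

\begin{proof}
For a holomorphic self-map $F$ of $\B^N$ set
\[
J_F(x):=|\det dF_x|\left(\frac{1-\|x\|^2}{1-\|F(x)\|^2}\right)^{(N+1)/2}.
\]
This quantity obeys the chain rule and equals $1$ for automorphisms. Consecutive points of an orbit are at bounded Kobayashi distance, so along the orbit the fraction in $J_\v$ is bounded above and below. Thus \eqref{nondeg} says that $\liminf J_\v(\itr{n}(z))>0$ for all $z$.

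Given $b\in D$, write $b=\ell(z)-je$ and put $x_n:=A_n^{-1}(\itr{(n-j)}(z))$. Then $x_n\to\iota(b)$ by Lemma \ref{renorm}, and
\[
J_{g_n}(x_n)=J_{h_n}(x_n)=J_\v(\itr{(n-j)}(z)).
\]
This proves the first assertion.

By compactness and the inverse function theorem, there is then $r>0$ such that $g_n$ is injective on $\Delta(f_n(z),r)$ for all $z\in K$ and all large $n$. Equivalently, $\v$ is injective on $\Delta(\itr{n}(z),r)$. Since $\v$ maps this ball into $\Delta(\itr{(n+1)}(z),r)$, property (I) follows.
\end{proof}

\begin{lemma}\label{separate}
Assume {\rm(I)} and let $K\subset\B^N$ be compact. For all large $n$ and all $z,z'\in K$,
\[
(\ell,v_n)(z)=(\ell,v_n)(z')\iff\itr{n}(z)=\itr{n}(z')\iff z\sim z'.
\]
\end{lemma}

\begin{proof}
The first equivalence follows from \eqref{relations} and \eqref{fn}. If $z\sim z'$, then $\ell(z)=\ell(z')$. Since $f_n\to\iota\circ\ell$ uniformly on $K$, we get $\itr{n}(z')\in\Delta(\itr{n}(z),r)$ for all $n$ beyond a bound depending only on $K$. Now apply (I).
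\end{proof}

\section{The proof of the Main Theorem}\label{proof}

In the notation of Section \ref{prelim}, what we have to prove is the following.

\begin{theorem}\label{reform}
Assume that $\v$ is nondegenerate, or that $m\le1$ and {\rm(I)} holds. Then there is a holomorphic map $\omega:\B^N\to\C^m$ with $\omega\circ\v=\omega$ such that $\sigma:=(\ell,\omega)$ satisfies \eqref{model}.
\end{theorem}

For $m=0$ this is Lemma \ref{separate}. The case $m=1$ is treated in \S\ref{codimone}. Until then, $\v$ is nondegenerate and $m\ge2$.

\subsection{Invariant coordinates on compact sets}

For a map $\gamma(b,v)$ we write $\gamma^b:=\gamma(b,\cdot)$.

\begin{definition}
Let $P$ be an open subset of $D$ or of $B$. A sequence $\{\gamma_n\}$ is {\sl tame over $P$} if there is $C>0$ such that, for all large $n$, $\gamma_n$ is a holomorphic map $P\times C^{-1}\B^m\to\C^m$ with
\[
\|\gamma_n\|\le C,\qquad\|(\de_v\gamma_n(b,0))^{-1}\|\le C\quad(b\in P),
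\]
and moreover $\sup_{b\in P}\|\gamma_n(b,0)\|\to0$.
\end{definition}

By Cauchy's estimates and the inverse function theorem, composition in the variable $v$ and local inversion near $v=0$ preserve tameness. An identity between tame sequences is understood to hold for large $n$, with $v$ in a ball about $0$ which does not depend on $n$ or $b$.

Set $\alpha_n:=\nu\circ g_n\circ\Psi_n$ and $\beta_n:=\nu\circ h_n\circ\Psi_n$. By \eqref{relations}, \eqref{limits} and Lemma \ref{charts}, over any $P\Subset D$ we have
\[
g_n(\Psi_n(b,v))=\Psi_n(b+e,\alpha_n(b,v)),\qquad h_n(\Psi_n(b,v))=\Psi_{n+1}(b,\beta_n(b,v))
\]
for small $v$ and large $n$. In these coordinates the differentials of $g_n$ and $h_n$ are block triangular, with lower blocks $\de_v\alpha_n$ and $\de_v\beta_n$. So \eqref{limits} and Lemma \ref{invertible} show that $\{\alpha_n\}$ and $\{\beta_n\}$ are tame over every $P\Subset D$. The relations \eqref{relations} become
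\begin{equation}\label{commute}
\alpha_{n+1}^b\circ\beta_n^b=\beta_n^{b+e}\circ\alpha_n^b
\end{equation}
and, on any compact subset of $\B^N$ for large $n$,
\begin{equation}\label{vn}
v_n\circ\v=\alpha_n(\ell,v_n),\qquad v_{n+1}=\beta_n(\ell,v_n).
\end{equation}

We want to remove $\alpha_n$ from \eqref{vn} by a tame change of coordinates. A {\sl box over $V$} is a set
\[
P=\{b\in\pi^{-1}(V):|\Re b_1|<T\},
\]
where $V\Subset B$ is a smoothly bounded strongly pseudoconvex domain and $T\ge1$. We put $P^+:=P\cup(P+e)$. Boxes are relatively compact in $D$, and they exhaust $D$ because $B$ is Stein.

\begin{lemma}\label{difference}
For every box $P$ there is a bounded linear operator $S:H^\infty(P)\to H^\infty(P^+)$ such that $(SF)(b+e)-(SF)(b)=F(b)$ for $b\in P$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $\Re b_1$, equal to $0$ for $\Re b_1\le-1/2$ and to $1$ for $\Re b_1\ge1/2$. Within $\pi^{-1}(V)$, extend $\chi F$ by zero to the left of $P$, and $(1-\chi)F$ by zero to the right. For $b\in P^+$ put
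\[
y(b):=\sum_{j\ge1}(\chi F)(b-je)-\sum_{j\ge0}((1-\chi)F)(b+je).
\]
The number of nonzero terms is bounded in terms of $T$, and $y(b+e)-y(b)=F(b)$ on $P$. Moreover,
\[
\debar y(b)=\sum_{j\in\Z}(F\,\debar\chi)(b+je).
\]
This is the pull-back by $\pi$ of a smooth $\debar$-closed $(0,1)$-form $\theta$ on $V$, bounded by a constant times $\|F\|_\infty$. By the theorem of Henkin and Grauert-Lieb (see \cite{Ra}), on $V$ there is a linear solution operator for $\debar$ on such forms which is bounded in the sup-norm. If $y_1$ is the resulting solution of $\debar y_1=\theta$, set $SF:=y-y_1\circ\pi$.
\end{proof}

\begin{proposition}\label{trivialize}
For every box $P$ there is a sequence $\{\eta_n\}$, tame over $P^+$, such that
\begin{equation}\label{eta}
\eta_n^{b+e}=\alpha_n^b\circ\eta_n^b\qquad(b\in P).
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ act componentwise on $\C^m$-valued maps, and put $\epsilon:=1/(8\|S\|)$.

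We first normalize the linear parts $M_n(b):=\de_v\alpha_n(b,0)$. Since $\{\alpha_n\}$ is tame over every relatively compact open subset of $D$, each subsequence of $\{M_n\}$ has a further subsequence converging to a holomorphic map $M:D\to\GL_m(\C)$. If $Q$ is associated with $M$ by (G1), the condition
\begin{equation}\label{near}
\sup_{b\in\overline P}\|Q(b+e)^{-1}M'(b)Q(b)-I\|<\epsilon
\end{equation}
defines a neighborhood of $M$ among the continuous matrix functions $M'$ on $\overline P$. Finitely many of these neighborhoods cover the compact set of limit points of $\{M_n|_{\overline P}\}$, and hence contain $M_n$ for all large $n$. So we can choose $Q_n$, from a fixed finite set, such that \eqref{near} holds with $Q=Q_n$ and $M'=M_n$.

Put
\[
F_n(b,v):=Q_n(b+e)^{-1}\alpha_n(b,Q_n(b)v)-v.
\]
Then $\sup_P\|F_n(b,0)\|\to0$. By Cauchy's estimates there is $\rho>0$, independent of $n$, such that $\|\de_vF_n\|\le2\epsilon$ for $b\in P$ and $\|v\|\le2\rho$. For $\|v\|<\rho$ consider the map
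\[
y\longmapsto S\bigl(F_n(\cdot,v+y(\cdot))\bigr)
\]
on the closed ball of radius $\rho$ in $H^\infty(P^+,\C^m)$. It is $\frac14$-Lipschitz in $y$ and in $v$. Its values have norm at most $o(1)+\rho/2$, so for large $n$ it preserves the ball. Let $y_n(\cdot,v)$ be its fixed point. It is holomorphic in $v$, being the uniform limit of the successive approximations starting from $0$. It is $\frac13$-Lipschitz in $v$, and $\|y_n(\cdot,0)\|_\infty\to0$. Therefore
\[
\eta_n(b,v):=Q_n(b)(v+y_n(b,v))
\]
is tame over $P^+$. Finally, $y_n(b+e,v)-y_n(b,v)=F_n(b,v+y_n(b,v))$ for $b\in P$, and this is \eqref{eta}.
\end{proof}

Let $P$ be a box over $V$, and let $K\subset\ell^{-1}(P)$ be compact. For large $n$ we can define, near $K$,
\[
u_n(z):=\bigl(\eta_n^{\ell(z)}\bigr)^{-1}(v_n(z)).
\]
Then $u_n\to0$ uniformly on $K$. By \eqref{vn}, \eqref{eta} and Lemma \ref{separate}, for large $n$ we have
\begin{align}
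&u_n(\v(z))=u_n(z)&&\text{if }z,\v(z)\in K,\label{inv}\\
&(\ell,u_n)(z)=(\ell,u_n)(z')\iff z\sim z'&&\text{if }z,z'\in K.\label{sep}
\end{align}

We next compare these maps with each other. Put $\gamma_n^b:=(\eta_{n+1}^b)^{-1}\circ\beta_n^b\circ\eta_n^b$. By \eqref{eta} and \eqref{commute}, for $b\in P$,
\[
\gamma_n^{b+e}=(\eta_{n+1}^b)^{-1}\circ(\alpha_{n+1}^b)^{-1}\circ\beta_n^{b+e}\circ\alpha_n^b\circ\eta_n^b=\gamma_n^b.
\]
So $\{\gamma_n\}$ descends to a tame sequence over $V\subset B$. Likewise, let $P'\supset P$ be another box, with associated maps $\eta_n'$ and $u_n'$. By \eqref{eta}, $\tilde\gamma_n^b:=(\eta_n'^{\,b})^{-1}\circ\eta_n^b$ descends to a tame sequence over $V$. On $K$, for large $n$,
\begin{equation}\label{transition}
u_{n+1}=\gamma_n(\pi\circ\ell,u_n),\qquad u_n'=\tilde\gamma_n(\pi\circ\ell,u_n).
\end{equation}

\subsection{Nonlinear renormalization}

Let $\G$ be the set of holomorphic maps $\Gamma:B\times\C^m\to\C^m$ such that $\Gamma^q$ is an automorphism of $\C^m$ for every $q\in B$. It is a group under composition in the second variable.

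The following lemma is a case of Anders\'en-Lempert theory with parameters (compare \cite{Ku}). We include the proof, because we need a radius which does not depend on $n$. It rests on the basic lemma of \cite{AL} (see \cite[Ch.~4]{Fo}): for $m\ge2$, every polynomial vector field on $\C^m$ is a finite sum of polynomial vector fields which are complete in complex time.

\begin{lemma}\label{approx}
For every compact $L\subset B$ there is a compact $L^*\subset B$, containing $L$, with the following property. If $\{\gamma_n\}$ is tame over an open set $V\supset L^*$, then there is $\delta>0$ such that, for all large $n$, $\gamma_n$ is a uniform limit on $L\times\delta\overline{\B}{}^m$ of elements of $\G$.
\end{lemma}

\begin{proof}
We may assume that $L$ is $\Ol(B)$-convex. Since $B$ has the homotopy type of a circle, there is a homotopy $\{\mathcal H_t\}$ from $\mathcal H_0=\id_B$ to a map $\mathcal H_1$ with relatively compact image. Let $\chi:B\to[0,1]$ be continuous, equal to $0$ near $L$ and to $1$ off a compact set. The map $r(q):=\mathcal H_{\chi(q)}(q)$ is the identity near $L$, and $L^*:=\overline{r(B)}$ is compact.

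Fix a large $n$ and write
\[
\gamma_n(q,v)=a(q)+M(q)\kappa(q,v),\qquad\kappa(q,v)=v+O(\|v\|^2).
\]
The map $a$ can be approximated on $L$ by the Oka-Weil theorem, and $M$ by (G2) applied to $M\circ r$. It remains to approximate $\kappa$.

By tameness there is $\delta>0$, independent of $n$, such that $\|\de_v\kappa-I\|\le1/4$ on $V\times4\delta\B^m$. The same bound holds for $\kappa_t(q,v):=\kappa(q,tv)/t$, $0\le t\le1$, where $\kappa_0(q,v):=v$. Hence $\kappa_t^q$ is injective on $4\delta\B^m$, its image contains $3\delta\B^m$, and it maps $\delta\overline{\B}{}^m$ into $\frac54\delta\overline{\B}{}^m$. The vector field
\[
Y_t^q:=(\de_t\kappa_t^q)\circ(\kappa_t^q)^{-1}
\]
is therefore holomorphic on $V\times3\delta\B^m$ and continuous in $t$. Its time-one map on $\delta\overline{\B}{}^m$ is $\kappa^q$, and the trajectories stay in $\frac54\delta\overline{\B}{}^m$.

By Taylor expansion in $v$ and the Oka-Weil theorem, $Y_t$ can be approximated uniformly on $L\times2\delta\overline{\B}{}^m$ by fields which are piecewise constant in $t$ and have the form $\sum_ia_i(q)Z_i(v)$. Here the sum is finite, $a_i\in\Ol(B)$, and the $Z_i$ are polynomial. By the Anders\'en-Lempert lemma we may take the $Z_i$ complete, so that the flow of each $a_i(q)Z_i(v)$ consists of elements of $\G$. The flow of a sum is a limit of compositions of the flows of the summands, uniformly in the parameter $q\in L$. Thus $\kappa$ is a uniform limit on $L\times\delta\overline{\B}{}^m$ of elements of $\G$.
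\end{proof}

\begin{proof}[Proof of Theorem \ref{reform} for $m\ge2$]
Call a Kobayashi ball {\sl good} if it contains no two distinct equivalent points. By (I), every orbit enters a good ball. Fix a good ball $\Delta_0$, and exhaust $\B^N$ by closed balls $K_1\subset K_2\subset\cdots$ with $\Delta_0\Subset K_1$. Choose boxes $P_1\subset P_2\subset\cdots$, with $P_j$ over $V_j$, such that
\[
\ell(K_j)\subset P_j\qquad\text{and}\qquad(\pi(\ell(K_j)))^*\subset V_j.
\]
Let $u_{n,j}$ be the maps $u_n$ associated with $P_j$.

For continuous maps $u,u':K_j\to\C^m$, write $u\prec_ju'$ if $u$ is a uniform limit on $K_j$ of maps $\Gamma(\pi\circ\ell,u')$ with $\Gamma\in\G$. This relation is transitive. Apply Lemma \ref{approx} to the inverses of the two tame sequences in \eqref{transition}. Since $u_{n,j}$ and $u_{n,j+1}$ tend to $0$ on $K_j$ as $n\to\infty$, there is $n_j$ such that
\[
u_{n,j}\prec_ju_{n+1,j}\quad\text{and}\quad u_{n,j}\prec_ju_{n,j+1}\qquad\text{for all }n\ge n_j.
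\]
We take the $n_j$ increasing, and so large that $u_{n_j,j}$ satisfies \eqref{inv} and \eqref{sep} on $K_j$. By transitivity,
\[
u_{n_j,j}\prec_ju_{n_{j+1},j}\prec_ju_{n_{j+1},j+1}.
\]
Consequently, starting from $\Gamma_1(q,v)=v$, we can choose $\Gamma_j\in\G$ inductively so that the maps
\[
\omega_j:=\Gamma_j(\pi\circ\ell,u_{n_j,j})\qquad\text{satisfy}\qquad\sup_{K_j}\|\omega_{j+1}-\omega_j\|<2^{-j}\epsilon,
\]
where $\epsilon>0$ is prescribed. They converge to a holomorphic map $\omega:\B^N\to\C^m$. Since $\pi\circ\ell\circ\v=\pi\circ\ell$, it follows from \eqref{inv} that $\omega\circ\v=\omega$. Thus $\sigma:=(\ell,\omega)$ satisfies $\sigma\circ\v=\sigma+e$. In particular, $z\sim z'$ implies $\sigma(z)=\sigma(z')$.

For the converse, put $\sigma_j:=(\ell,\omega_j)$. By \eqref{sep}, two points of $K_j$ have the same image under $\sigma_j$ exactly when they are equivalent. So $\sigma_1$ is injective on $\Delta_0$, and its Jacobian determinant does not vanish there. If $\epsilon$ is small enough, the Jacobian determinant of $\sigma$ is nonzero at the center of $\Delta_0$, and hence it does not vanish identically on any open set. On any good ball, the $\sigma_j$ are injective for large $j$. By Hurwitz's theorem, $\sigma$ is injective there too.

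Suppose that $\sigma(z)=\sigma(z')$. Replacing both points by their images under an iterate, we may assume that $z$ lies in a good ball. Since $\sigma$ is biholomorphic near $z$ and $\sigma_j(z')\to\sigma(z)$, for large $j$ there are points $z_j\to z$ in this ball with $\sigma_j(z_j)=\sigma_j(z')$. Each $z_j$ is equivalent to $z'$. As the ball is good, the $z_j$ all coincide, and so they equal $z$. Hence $z\sim z'$.
\end{proof}

\subsection{The case $m=1$}\label{codimone}

Here Koebe's distortion theorem replaces Anders\'en-Lempert theory. For univalent maps, this case could also be deduced from a theorem of Forn\ae ss and Sibony \cite{FSi} on increasing unions of balls.

\begin{proof}[Proof of Theorem \ref{reform} for $m=1$]
Let $K$ be compact and let $r$ be as in (I). By Lemma \ref{charts} we may decrease $r$ so that, for large $n$ and $z\in K\cup\v(K)$, the function $\nu$ is injective on
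\[
X_n(z):=\Delta(f_n(z),r)\cap p_n^{-1}(\ell(z)).
\]
The same lemma gives $\delta>0$ such that $\Psi_n(\ell(z),\delta\D)\subset X_n(z)$ for $z\in K$ and large $n$.

Let $n'\ge n$ and $j\in\{0,1\}$. By (I), the map $A_{n'}^{-1}\circ\itr{(n'-n+j)}\circ A_n$ sends $X_n(z)$ injectively into $X_{n'}(\itr{j}(z))$. Hence, for each $b\in\ell(K)$, the function
\[
\theta(v):=\nu\circ A_{n'}^{-1}\circ\itr{(n'-n+j)}\circ A_n\circ\Psi_n(b,v)
\]
is univalent on $\delta\D$. By \eqref{fn}, it sends $v_n(z)$ to $v_{n'}(\itr{j}(z))$ for all $z\in K\cap\ell^{-1}(b)$. Put $\epsilon_n:=\max_K|v_n|$. Koebe's theorem gives, for $z,z'\in K\cap\ell^{-1}(b)$,
\begin{equation}\label{koebe}
v_{n'}(\itr{j}(z))-v_{n'}(\itr{j}(z'))=\theta'(0)\,(v_n(z)-v_n(z'))\,(1+O(\epsilon_n)),
\end{equation}
where the implied constant depends only on $\delta$.

Let $x,y,z$ lie in one fiber of $\ell$, with $x\not\sim y$. By Lemma \ref{separate} and \eqref{koebe} with $j=0$, the limit
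\[
R(x,y;z):=\lim_{n\to\infty}\frac{v_n(z)-v_n(x)}{v_n(y)-v_n(x)}
\]
exists, uniformly on compact sets of such triples, and $R(x,y;z)=R(x,y;z')$ if and only if $z\sim z'$. By \eqref{koebe} with $j=1$, the value of $R$ is unchanged when $\v$ is applied to all three points. A change of the pair $(x,y)$ alters $R(x,y;\cdot)$ by an invertible affine map of $\C$.

Every point of $B$ has the form $\pi(\ell(z_0))$. For large $n$, the point $\itr{n}(z_0)$ lies in a good ball, and $\ell$ is a submersion there by Lemma \ref{charts}. So there are a small ball $W\subset D$ about $\ell(\itr{n}(z_0))$, on which $\pi$ is injective, and holomorphic sections $x,y:W\to\B^N$ of $\ell$ with $x(b)\not\sim y(b)$ for all $b\in W$. If $\pi(\ell(z))\in\pi(W)$, take $b\in W$ and $i,i'\ge0$ with $b+ie=\ell(z)+i'e$, and put
\[
\omega_W(z):=R\bigl(\itr{i}(x(b)),\itr{i}(y(b));\itr{i'}(z)\bigr).
\]
This is a well defined holomorphic function, invariant under $\v$. It separates inequivalent points of each fiber of $\ell$.

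On overlaps, $\omega_W=a\,\omega_{W'}+a'$, where $a$ and $a'$ are holomorphic functions of $\pi\circ\ell$ and $a$ has no zeros. These transition functions define a bundle of affine lines over $B$. It is trivial, by (G1) and because $H^1(B,\Ol)=0$. Hence, after affine changes depending holomorphically on $\pi\circ\ell$, the functions $\omega_W$ patch together to the required $\omega$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of the Main Theorem]
In case (2), property (I) holds and $m\le1$, since $d\ge1$. So in both cases Theorem \ref{reform} gives a linear model $\sigma$. By Lemma \ref{separate}, $\sigma$ is injective on $\itr{n}(K)$ for large $n$.

Every orbit enters a good ball, on which $\sigma$ is injective and therefore open. Hence $\Omega$ is open. It is connected, as an increasing union of connected sets.

If $\v$ is univalent, then so is $\sigma$ by \eqref{model}. In this case $\Omega\subset\C^N$ is an increasing union of domains biholomorphic to $\B^N$, and it is pseudoconvex by the Behnke-Stein theorem. The quotient $\Omega/\Z e$ is then a locally pseudoconvex domain in $\C^*\times\C^{N-1}$, so it is Stein.
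\end{proof}

\begin{proof}[Proof of Corollary \ref{schroder}]
Put $\lambda=1/c$. Choose a matrix $Z$ with $\exp Z=A$ and a linear form $\xi\ne0$ with $\xi\circ Z=\pm(\log\lambda)\xi$. Let $a:\C^{N-1}\to\{\xi=1\}$ be an affine isomorphism, and set
\[
\mathcal E(\zeta,v):=\exp(\zeta Z)\,a(v).
\]
Then $\mathcal E(\zeta+1,v)=A\mathcal E(\zeta,v)$ and $\xi(\mathcal E(\zeta,v))=\lambda^{\pm\zeta}$. So $\mathcal E$ is injective on the set $\{|\Im\zeta|<\pi/(2\log\lambda)\}\times\C^{N-1}$, which contains $\sigma(\B^N)$ by Lemma \ref{straight}. Take $\Sigma:=\mathcal E\circ\sigma$.
\end{proof}

\section{Further remarks and open questions}\label{remarks}

{\bf 1.} If $\v$ has positive step and is locally injective, it is enough to check \eqref{nondeg} on one orbit. Indeed, by Hurwitz's theorem the Jacobian determinant of a limit of $\{g_n\}$ then either vanishes identically or has no zeros, and $J_{g_n}(f_n(z))=J_\v(\itr{n}(z))$.

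{\bf 2.} Let $\v$ be a univalent map as in the Main Theorem. Then for every $F\in\Ol(\B^N)$ the equation $y\circ\v-y=F$ has a solution $y\in\Ol(\B^N)$. To see this, identify $\B^N$ with $\sigma(\B^N)$, and cover $\Omega/\Z e$ by the images of small balls $W\subset\sigma(\B^N)$. Put $y_W=0$ on $W$, and use the equation to define $y_W$ on the sets $(W+ne)\cap\sigma(\B^N)$, $n\in\Z$. The differences $y_W-y_{W'}$ form an additive Cousin problem on the Stein manifold $\Omega/\Z e$, which is solvable.

{\bf 3.} Linear models are far from unique when $m\geq1$, since $\omega$ can be replaced by $\Gamma(\pi\circ\ell,\omega)$ for any $\Gamma\in\G$. The construction gives no information on the boundary behavior of $\omega$. In this respect it does not supersede \cite{BG} and \cite{Ba}.

{\bf 4.} The domain $\Omega$ lies in $D\times\C^m$, but we do not claim that it is the whole product (compare the questions in \cite{Ar2}). Can equality be achieved when $\v$ contracts the fibers of $\ell$ at a uniform rate? This asks for a version with holomorphic parameters of Bedford's conjecture, which was proved by Bera and Verma \cite{BV}.

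{\bf 5.} Positive step is used to produce the free action on $D$, and our method says nothing about parabolic maps for which the step vanishes at some point.

\section{Appendix: a univalent map with no linear model}

The mechanism behind Proposition \ref{counter} is that of Demailly's non-Stein bundles \cite{De}: the monodromy distorts the fiber faster than holomorphic functions on the base can compensate. The degree of $H$ is $2$, which is less than $3$, and this makes every orbit enter the Siegel domain. The degree of $H^{-1}$ is $4$, which is more than $3$, and this leaves no room for invariant functions.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $(z,w)\in\Hr^4$ and $x:=\Re z$. The second component of \eqref{example} equals
\[
\exp(-z)(w_1^2,w_2^2,0)+\tfrac12\exp(-2z)(w_2,w_3,w_1).
\]
Its norm is at most $(\sqrt x\exp(-x)+\frac12)\|w\|\le\|w\|$. So $\phi$ maps $\Hr^4$ into itself. It is clearly univalent, and it is hyperbolic with $c=1/3$.

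In the coordinates $(z,v)$ with $v=\exp(z)w$, the map $\phi$ becomes $\Phi(z,v)=(3z,H(v))$, and $\Hr^4$ becomes $\{\|v\|^2<x\exp(2x)\}$. Since $1+\|H(v)\|\le(1+\|v\|)^2$, every $\Phi$-orbit in $\Hr\times\C^3$ enters this set. Hence the functional equation extends $\sigma$ holomorphically to $\Hr\times\C^3$. By appending the constant component $1$ to $\sigma$, we may assume that $A$ is linear, say $A=\exp Z$. The components of $\exp(-Z\log z/\log3)\,\sigma$ are then invariant under $\Phi$. So it suffices to show that every $F\in\Ol(\Hr\times\C^3)$ with $F\circ\Phi=F$ is independent of $v$.

Let $E$ be the basin of the attracting fixed point $0$ of $H$. It is biholomorphic to $\C^3$ \cite{RR}. Put $\mu(v):=\max\{|v_1|,|v_2|\}$. If $\mu(v)\ge\max\{2,|v_3|\}$, then $H(v)$ satisfies the same inequality and $\mu(H(v))\ge\frac32\mu(v)$, so the orbit of $v$ is unbounded. Therefore $\mu(v)<\max\{2,|v_3|\}$ on $E$, and the sets
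\[
E_n:=\{v\in E:|v_3|\le\exp(4^n)\},\qquad n\ge0,
\]
are bounded.

Let $v\in E$ and $v':=H(v)$, and suppose that $s:=|v_3'|\ge2$. Then $\mu(v')\le s$ and $|v_1|=2s$, so that
\[
|v_2|=2|v_1'-v_1^2|\ge s^2,\qquad|v_3|=2|v_2'-v_2^2|\ge s^4.
\]
It follows that $H(E_{n+1})\subset E_n$.

Let $\mathcal S:=\{0<|z|\le1,\ |\arg z|\le5\pi/12\}$, and let $C$ be the supremum of $|F|$ on $(\mathcal S\cap\{|z|\ge1/3\})\times E_0$, which is finite. By invariance,
\begin{equation}\label{bound}
|F(z,v)|\le C\qquad\text{for }z\in\mathcal S,\quad3^{-n-1}\le|z|\le3^{-n},\quad v\in E_n.
\end{equation}
In particular $|F|\le C$ on $\mathcal S\times E_0$.

Fix $z_0\in(0,1)$, a holomorphic map $\gamma:\C\to E$ with $\gamma(0)=0$, and $\xi_0\in\C$. Choose $t>0$ so large that $\gamma_3(\xi_0)=a\exp(t(z_0^{-6/5}-1))$ with $|a|\le1$. The set
\[
Y:=\bigl\{(z,\xi)\in\mathcal S\times\C:\gamma_3(\xi)=a\exp\bigl(t(z^{-6/5}-1)\bigr)\bigr\}
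\]
contains $(z_0,\xi_0)$. Over the interior of $\mathcal S$ it is an analytic set with no isolated points. The function $G(z,\xi):=F(z,\gamma(\xi))$ satisfies $|G|\le C$ at the following points of $Y$:
\begin{itemize}
\item[(i)] those with $z\in\de\mathcal S$, because there $|\gamma_3(\xi)|\le1$;
\item[(ii)] those with $|\xi|\le\rho$, for a small $\rho>0$, because there $\gamma(\xi)\in E_0$;
\item[(iii)] those with $|z|$ small, by \eqref{bound}, because $3^{6/5}<4$ and so $t\,3^{6(n+1)/5}\le4^n$ for large $n$.
\end{itemize}
On the rest of $Y$, the point $z$ stays in a compact subset of $\Hr$ and $\gamma(\xi)$ stays in one of the bounded sets $E_n$. So $G$ is bounded on $Y$. For $\epsilon>0$, the maximum principle applied to the plurisubharmonic function $|G|\,|\rho/\xi|^\epsilon$ on $Y\cap\{|\xi|\ge\rho\}$ shows that this function is at most $C$. Letting $\epsilon\to0$, we obtain $|G|\le C$ on $Y$.

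Thus $|F(z_0,\gamma(\xi_0))|\le C$ for all $\xi_0$, and $F(z_0,\gamma(\cdot))$ is constant by Liouville's theorem. Every point of $E$ lies on such a curve $\gamma$. Hence $F(z_0,\cdot)$ is constant on the open set $E$, and so on $\C^3$. Since $z_0\in(0,1)$ is arbitrary, $F$ does not depend on $v$.
\end{proof}

\end{document}
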